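\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand\act{\operatorname{act}}
\newcommand\Lin{\operatorname{\bf Lin}}
\newcommand\ck{\mathcal {K}}
\newcommand\cn{\mathcal {N}}
\newcommand\cf{\mathcal {F}}
\newcommand\fa{\mathfrak {A}}
\newcommand\no{\mathsf {f}}
\newcommand\yes{\mathsf {t}}


\begin{document}
\title[Failure of eventual categoricity]
{Failure of eventual categoricity for accessible categories with directed colimits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, if there is a strongly compact cardinal, Shelah's Categoricity Conjecture is false for accessible categories with directed colimits. In particular, there is such a category which, from some point on, is categorical in exactly the limit cardinals, and another which is categorical everywhere except at successors of cardinals of countable cofinality. More generally, the cardinals in which categoricity fails can be prescribed by any two-cardinal problem in $L_{\infty,\omega}$. The examples are made of structures in a finitary signature, together with a terminal object, and they admit Ehrenfeucht-Mostowski functors.
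\end{abstract}

\maketitle

\section{Introduction}
By Morley's theorem, a countable first order theory with a single model in one uncountable cardinality has a single model in each of them. Much of non-elementary model theory has grown out of the attempt to find the limits of this phenomenon. For abstract elementary classes (AECs), Shelah conjectured an eventual form of it: a class that is categorical in arbitrarily large cardinals is categorical in all sufficiently large ones (see \cite{Sh} and \cite{Ba}). Every AEC is an accessible category with directed colimits, and the cardinality of a large model can be recovered from the category as its size (\cite{BR}, \cite{L}). The conjecture therefore makes sense for any accessible category with directed colimits. In this form the question goes back to Beke and Rosick\'y \cite{BR}, and it is one of the motivations for the classification theory begun by Lieberman and Rosick\'y in \cite{LR} (see also \cite{D} 7.2.1). It asks whether accessibility and directed colimits are, by themselves, enough to make categoricity transfer.

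The evidence has pointed toward a positive answer. Boney's tameness theorem \cite{B}, combined with the work of Grossberg and VanDieren \cite{GV}, gives transfer from a successor cardinal in AECs, assuming a proper class of strongly compact cardinals; in \cite{LR} this tameness theorem is traced to a general fact about accessible categories. Under the same assumption, Shelah and Vasey \cite{SV} proved the full conjecture for AECs, and the recent preprint \cite{O} proves it in ZFC. The counterexamples for more general classes in \cite{LRV} concern cardinalities of underlying sets, not sizes. Finally, Esp\'\i ndola (\cite{E1}, \cite{E2}) has announced that the conjecture holds for all accessible categories with directed colimits under the Singular Cardinal Hypothesis.

We prove that a single strongly compact cardinal, or just an $\omega_1$-strongly compact one, refutes the conjecture for accessible categories with directed colimits. Given any sentence $\psi$ of $L_{\infty,\omega}$ with a distinguished unary predicate $Q$, we construct such a category with the following property (Theorem \ref{main}). For each sufficiently large $\mu$, it has $2^\mu$ objects of size $\mu$ if $\psi$ has a model of cardinality $\mu$ in which $Q$ has fewer than $\mu$ elements, and exactly one otherwise. Thus categoricity may hold in all large limit cardinals and in no large successor. It may also hold in a proper class of successors without holding eventually (Corollary \ref{spectra}), so even transfer from a successor fails. It follows that the statement announced in \cite{E1} for accessible categories with directed colimits is not provable, unless supercompact cardinals are inconsistent.

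The idea is to build, from an arbitrary structure on a set, an object in which that structure can be rewritten by finite reversible steps. A step is permitted only where the structure violates $\psi$ or exhibits an element of $Q$. If there are many such places, the whole structure can be erased by an isomorphism. If there are few, an isomorphism can change very little. Several ingredients have precedents. The spectra are modeled on Silver's example of a pseudo-elementary class that is categorical just in the strong limit cardinals (see \cite{K}). The free objects are in the spirit of Hall's free projective planes \cite{H} and of the algebras of J\'onsson and Tarski \cite{JT}. The large cardinal is used exactly as in the proof that sufficiently free abelian groups are free (see \cite{EM}), and the device of letting a bad chain converge to a terminal object comes from \cite{BR} 4.14.

Two limitations should be stated. We do not know whether a counterexample exists in ZFC alone; Section \ref{secrefl} shows that our construction does need a set-theoretic hypothesis. Moreover, the examples have morphisms that are not monomorphisms, and they say nothing against the conjecture for the categories with \emph{concrete} directed colimits studied in \cite{LR}.

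\section{Accessible categories with directed colimits}

Our references for accessible categories are \cite{MP} and \cite{AR}. Let $\lambda$ be a regular cardinal. An object is $\lambda$-\emph{presentable} if its hom-functor preserves $\lambda$-directed colimits. A category is $\lambda$-\emph{accessible} if it has $\lambda$-directed colimits and there is a set of $\lambda$-presentable objects from which every object can be obtained as such a colimit. Each object of an accessible category is $\lambda$-presentable for some regular $\lambda$. If the least such $\lambda$ is $\mu^+$, the object has \emph{size} $\mu$. A category is $\mu$-\emph{categorical} if it has exactly one object of size $\mu$. Here and below, objects are counted up to isomorphism.

\begin{defi}[\cite{BM}]
An uncountable cardinal $\kappa$ is $\omega_1$-\emph{strongly compact} if every $\kappa$-complete filter, on any set, is contained in a countably complete ultrafilter.
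\end{defi}

Strongly compact cardinals have this property, and it passes from a cardinal to all larger ones. Hence, if there is one such cardinal, the following theorem applies to every sentence of $L_{\infty,\omega}$.

\begin{theo}\label{main}
Let $\theta$ be an infinite cardinal and $\kappa>\theta$ a regular $\omega_1$-strongly compact cardinal. Let $\psi$ be a sentence of $L_{\theta^+,\omega}$ in a signature containing a unary predicate $Q$. Then there is a $\kappa$-accessible category $\ck$ with directed colimits such that, for every cardinal $\mu\geq\kappa$:
\begin{enumerate}
\item if $\psi$ has a model $\fa$ of cardinality $\mu$ with $|Q^\fa|<\mu$, then $\ck$ has $2^\mu$ objects of size $\mu$;
\item otherwise, $\ck$ is $\mu$-categorical.
\end{enumerate}
\end{theo}

\begin{coro}\label{spectra}
Let $\kappa$ be a regular $\omega_1$-strongly compact cardinal. For each of the following conditions, there is a $\kappa$-accessible category with directed colimits which is categorical in $\mu\geq\kappa$ if and only if that condition holds:
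\begin{enumerate}
\item $\mu$ is a limit cardinal;
\item $\mu$ is a strong limit cardinal;
\item $\nu^{\aleph_0}<\mu$ for all $\nu<\mu$.
\end{enumerate}
Each of them is categorical in a proper class of cardinals and fails to be categorical in a proper class of cardinals.
\end{coro}
\begin{proof}
We apply \ref{main} with $\theta=\aleph_0$. For (1), let $\psi$ say that $<$ is a linear order and that, for each $y$, the function $g(-,y)$ maps $\{x\,|\,x<y\}$ injectively into $Q$. An uncountable model has cardinality at most $|Q|^+$, and this bound is attained for every infinite value of $|Q|$. For (2), let $\psi$ say of a binary relation that distinct elements are related to distinct subsets of $Q$; the sharp bound is now $2^{|Q|}$. For (3), let $\psi$ say that the unary functions $g_n$, $n<\omega$, take values in $Q$ and jointly separate points; the sharp bound is $|Q|^{\aleph_0}$. Condition (3) holds at $(2^\nu)^+$ for all infinite $\nu$, and fails at $\nu^+$ whenever $\nu$ has countable cofinality.
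\end{proof}

\begin{rem}
(1) If $\kappa$ is strongly compact, then $\lambda^{<\kappa}=\lambda$ for all regular $\lambda\geq\kappa$, by a theorem of Solovay (see \cite{J}, Chapter 20). In that case the third category is categorical in every $\mu\geq\kappa$ except the successors of cardinals of countable cofinality.

(2) If a supercompact cardinal is consistent, it is consistent with GCH \cite{M}. Under this consistency assumption, then, the conjecture for accessible categories with directed colimits cannot be proved in ZFC, or even in ZFC with GCH.
\end{rem}

The proof of Theorem \ref{main} will be completed in Section \ref{seccat}. We first isolate its category-theoretic part. Let $\cn$ be an AEC, regarded as a category whose morphisms are the strong embeddings. Call a class $\cf$ of objects of $\cn$ \emph{hereditary} if it contains every object that admits a morphism to one of its members. Let $\cf^\top$ be obtained from the full subcategory on $\cf$ by adding a new object $\top$, with exactly one morphism from each object to $\top$, and no morphism from $\top$ to a member of $\cf$.

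\begin{propo}\label{top}
Let $\cn$ be an AEC with L\"owenheim-Skolem number at most $\theta$, and let $\cf$ be hereditary.
\begin{enumerate}
\item $\cf^\top$ has directed colimits.
\item Suppose that $\kappa>\theta$ is regular and $\cf$ is closed under $\kappa$-directed colimits in $\cn$. Then $\cf^\top$ is $\kappa$-accessible and, for $\mu\geq\kappa$, its objects of size $\mu$ are the members of $\cf$ of cardinality $\mu$.
\item If $\cf^\top$ is accessible, then $\cf$ is closed under $\kappa$-directed colimits in $\cn$ for some regular $\kappa>\theta$.
\end{enumerate}
\end{propo}
\begin{proof}
(1) Every diagram has exactly one cocone with vertex $\top$. If $\top$ occurs in the diagram, there is no other cocone, so $\top$ is the colimit. Now take a directed diagram in $\cf$, with colimit $M$ in $\cn$. If $M\in\cf$, then $M$ is also the colimit in $\cf^\top$. If $M\notin\cf$, then there is no cocone with vertex in $\cf$, because $\cf$ is hereditary. Again $\top$ is the colimit.

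(2) By the proof of (1), a $\kappa$-directed diagram either is constantly $\top$ above some index, or lies in $\cf$ and has the same colimit as in $\cn$. It follows that $\top$ is $\kappa$-presentable.

Let $\lambda\geq\kappa$ be regular and $N\in\cf$. Suppose that $N$ has cardinality less than $\lambda$. The image of a morphism from $N$ into a $\lambda$-directed union lies in one of the terms, and by coherence the morphism factors, uniquely, through that term. Colimits of eventually constant diagrams are preserved by all functors. So $N$ is $\lambda$-presentable. Next, an arbitrary $N\in\cf$ is the $\lambda$-directed union of its strong substructures of cardinality less than $\lambda$, and these belong to $\cf$. For $\lambda=\kappa$ this gives accessibility. It also shows that a $\lambda$-presentable $N$ has cardinality less than $\lambda$, since its identity factors through one of these substructures. The description of sizes follows.

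(3) Choose a regular $\kappa>\theta$ such that $\top$ is $\kappa$-presentable. If a $\kappa$-directed diagram in $\cf$ had colimit $\top$, the identity of $\top$ would factor through a member of $\cf$, which is impossible.
\end{proof}

\section{Networks}

We now describe the ambient AEC. Fix an infinite cardinal $\theta$ and a set $\Lambda$ of $\theta$ \emph{labels}, one of which is denoted by $*$. A \emph{word} over a set $X$ is an element of
$$
W(X)=\Lambda\times X^{<\omega}.
$$
We write it as $(\ell;x_1,\dots,x_n)$, or simply as $\ell$ when $n=0$. A \emph{configuration} on $X$ is a function $h:W(X)\to W(X)$, and a \emph{pattern} over $X$ is a function from a nonempty finite subset of $W(X)$ to $W(X)$. Words are called \emph{slots} when they serve as arguments of these functions, and \emph{values} when they serve as values. An injection $f:X\to Y$ acts on words, and hence on patterns, viewed as sets of pairs of words.

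\begin{defi}\label{rule}
A \emph{rule} declares, for every set $X$, some of the patterns over $X$ to be \emph{active}, in such a way that:
\begin{enumerate}
\item[(R1)] if $f:X\to Y$ is injective, a pattern $u$ over $X$ is active if and only if $fu$ is active;
\item[(R2)] a pattern that extends an active pattern is active;
\item[(R3)] a pattern that takes the value $*$ somewhere is active.
\end{enumerate}
\end{defi}

Until Section \ref{seccat} we work with an arbitrary fixed rule. In the next definition, one should think of a token as a possible content of a slot, and of a gate as a reversible step that rewrites finitely many slots at once.

\begin{defi}\label{network}
Suppose we are given disjoint sets $X$ of \emph{points} and $T$ of \emph{tokens}, and that each token is assigned a slot and a value in $W(X)$. A \emph{face} is a nonempty finite set $a$ of tokens with pairwise distinct slots. We write $a(s)$ for its member with slot $s$. The \emph{pattern of} $a$ sends each such $s$ to the value of $a(s)$.

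A \emph{network} consists of these data together with a set of \emph{gates}. Each gate is an unordered pair $\{a,b\}$ of faces whose patterns are distinct, are active, and have the same domain, called the \emph{domain} of the gate. We require the following.
\begin{enumerate}
\item[(N1)] For each face $a$ and pattern $v$, there is at most one gate $\{a,b\}$ such that $b$ has pattern $v$.
\item[(N2)] For each $s\in W(X)$, the following multigraph $\Gamma_s$ is a nonempty tree. Its vertices are the tokens with slot $s$, and each gate $\{a,b\}$ with $s$ in its domain contributes one edge joining $a(s)$ and $b(s)$.
\end{enumerate}
A \emph{vacancy} is a pair $(a,v)$, where $a$ is a face with an active pattern $u$, and $v\neq u$ is an active pattern over $X$ with the same domain, such that there is no gate $\{a,b\}$ in which $b$ has pattern $v$. A network is \emph{complete} if it has no vacancies.
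\end{defi}

In particular, $\Gamma_s$ has no loops, so the two faces of a gate are disjoint. An \emph{embedding} of networks is a pair of injections, on points and on tokens, that commutes with slots and values and sends gates to gates. An embedding $f$ with complete domain also reflects gates. Indeed, if $\{fa,fb\}$ is a gate, then (R1) and completeness give a gate $\{a,b'\}$ in which $b'$ has the same pattern as $b$, and $fb'=fb$ by (N1).

We regard a network as a structure with universe $X\cup T$ in a finitary relational signature of cardinality $\theta$. There is a predicate for $X$. For each label $\ell$ and each $n$, there are relations saying that the token $t$ has slot, respectively value, $(\ell;x_1,\dots,x_n)$. For each $n\geq 1$, there is a relation saying that two $n$-tuples enumerate the faces of a gate. Embeddings between complete networks are then precisely the substructure embeddings.

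\begin{lemma}\label{aec}
The complete networks, ordered by the substructure relation, form an AEC $\cn$ with L\"owenheim-Skolem number $\theta$.
\end{lemma}
\begin{proof}
As the order is the substructure relation, only closure under directed unions and the L\"owenheim-Skolem axiom need attention. Each instance of (N1) or of completeness involves finitely many points and tokens, and a directed union of trees is a tree. So directed unions of complete networks are complete networks.

Let $A$ be a subset of a complete network $M$, and choose one token of $M$ for each slot. Close $A$ under the following operations:
\begin{itemize}
\item given a token, add the points occurring in its slot and value;
\item given a word over the points already present, add the chosen token with that slot;
\item given a face $a$ and a pattern $v$ over the points already present, add the tokens of the face $b$ with pattern $v$ such that $\{a,b\}$ is a gate, if there is one;
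\item given two tokens with the same slot $s$, add all tokens of all gates on the path between them in $\Gamma_s$.
\end{itemize}
These operations are finitary, and add at most $\theta$ elements for each finite set. Hence the closure has cardinality at most $|A|+\theta$. With the gates of $M$ that it contains, it is a complete network.
\end{proof}

Every network $M$ can be completed. Let $M^+$ be obtained by adding, for each vacancy $(a,v)$, a face $b$ with pattern $v$ and the gate $\{a,b\}$. The faces $b$ are to consist of new tokens and to be pairwise disjoint. Condition (N1) is preserved, since each new token belongs to a single gate and each vacancy is filled once. Condition (N2) is preserved, since we only attach leaves to the trees. The union
$$
\widehat M=M\cup M^+\cup M^{++}\cup\cdots
$$
is a complete network with the same points and the same cardinality as $M$.

\section{Freeness}

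\begin{defi}\label{grounding}
An \emph{orientation} of a network designates one face of each gate as its \emph{input} and the other as its \emph{output}. We write $t\prec t'$ if some gate has $t$ in its input and $t'$ in its output. An orientation is a \emph{grounding} if
\begin{enumerate}
\item[(G1)] no token is in the output of two different gates, and
\item[(G2)] there is no infinite sequence $t_0\succ t_1\succ\cdots$.
\end{enumerate}
A token that is in no output is a \emph{source}. A network is \emph{free} if it is complete and has a grounding. The class of free networks is denoted by $\cf$.
\end{defi}

The grounding is not part of the structure of a free network, and embeddings need not respect it. The following is the only place where the large cardinal is used.

\begin{propo}\label{compact}
The class $\cf$ is hereditary. If $\kappa$ is regular and $\omega_1$-strongly compact, then $\cf$ is closed under $\kappa$-directed colimits in $\cn$.
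\end{propo}
\begin{proof}
A grounding pulls back along any embedding, which proves the first claim.

Let $M=\bigcup_{i\in I}M_i$ be a $\kappa$-directed union of free networks, and choose a grounding of each $M_i$. The sets $\{j\,|\,j\geq i\}$ generate a $\kappa$-complete filter on $I$; extend it to a countably complete ultrafilter $U$. A gate of $M$ lies in $M_i$ for $U$-almost all $i$, and it has only two possible directions. Give it the one that it has for $U$-almost all $i$. By countable completeness, any countably many gates of $M$ lie in a single $M_i$ and are directed there as they are in $M$. A failure of (G1) or (G2) involves only countably many gates, so we have a grounding of $M$.
\end{proof}

We next show that a free network is determined by the values of its sources.

\begin{lemma}\label{sources}
Given a grounding of a network, each tree $\Gamma_s$ contains exactly one source, and all of its edges point away from that source.
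\end{lemma}
\begin{proof}
Direct each edge from input to output. By (G2), following edges backward leads to a source. The first edge of any path starting at this source points away from it. By (G1) no vertex has two incoming edges, so, inductively, all edges of the path do the same. Every vertex and every edge of $\Gamma_s$ lies on such a path.
\end{proof}

The \emph{configuration of a grounding} sends each slot $s$ to the value of the source of $\Gamma_s$. Conversely, given a configuration $h$ on $X$, let $D(X,h)$ be the network with no gates and with a single token, of value $h(s)$, in each slot $s$. Put
$$
F(X,h)=\widehat{D(X,h)}.
$$
This is a complete network of cardinality $|X|+\theta$. Taking as the output of each gate the face that was added with it, we get the \emph{canonical grounding}, whose configuration is $h$. We write $F(X,*)$ when $h$ is constant with value $*$.

\begin{lemma}\label{unique}
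Let $M$ be a complete network with set of points $X$, and suppose it has a grounding with configuration $h$. Then there is an isomorphism $F(X,h)\to M$ that fixes $X$ and sends sources to sources.
\end{lemma}
\begin{proof}
Each token has finitely many $\prec$-predecessors, so its rank under $\prec$ is finite. Call this rank its height. The tokens in the output of a gate all have the same height, which we take as the height of the gate. Let $M_n$ consist of $X$ and the tokens and gates of height at most $n$. Then $M_0\cong D(X,h)$, and it suffices to show that $M_{n+1}$ is isomorphic to $M_n^+$ over $M_n$.

Let $(a,v)$ be a vacancy of $M_n$, and let $g$ be the unique gate of $M$ that fills it. The height of $g$ exceeds $n$, so $a$ is not its output. Thus $a$ is its input, and $g$ has height $n+1$. Conversely, let $g$ be a gate of height $n+1$, with input $a$ and with output of pattern $v$. Then $a$ lies in $M_n$, and $(a,v)$ is a vacancy of $M_n$ by (N1). So the gates of height $n+1$ correspond bijectively to the vacancies of $M_n$. By (G1), their outputs partition the tokens of height $n+1$, as required.
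\end{proof}

\section{Activity}

A free network may have many groundings, with very different configurations. How different they can be is controlled by a single cardinal.

\begin{defi}
Let $h$ be a configuration. A nonempty finite set $D$ of slots is $h$-\emph{active} if the restriction $h|_D$ is an active pattern. The \emph{activity} $\act(h)$ is the least infinite cardinal $\nu$ such that some set of at most $\nu$ slots meets every $h$-active set.
\end{defi}

\begin{lemma}\label{erase}
Let $h$ be a configuration on a set $X$ of cardinality $\mu>\theta$. If $\act(h)=\mu$, then $F(X,h)\cong F(X,*)$.
\end{lemma}
\begin{proof}
Take a maximal family of pairwise disjoint $h$-active sets. Its union meets every $h$-active set, so the family has $\mu$ members. There are only $\mu$ slots. We may therefore add at most one slot to each member so as to obtain a partition $(D_i)_{i<\mu}$ of $W(X)$. Each $D_i$ is $h$-active by (R2).

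Consider the canonical grounding of $F(X,h)$. Let $J$ be the set of those $i$ for which $h|_{D_i}$ is not constantly $*$, and for $i\in J$ let $a_i$ be the face formed by the sources with slots in $D_i$. By (R3) and completeness, there is a gate $g_i=\{a_i,b_i\}$ in which all tokens of $b_i$ have value $*$. Its input is $a_i$, since $a_i$ consists of sources.

Reverse all the gates $g_i$, $i\in J$. They have disjoint domains. The tokens of $a_i$ are now in the output of $g_i$ only, the tokens of $b_i$ are in no output, and every other token is in the same outputs as before. So (G1) holds. An infinite descending sequence for the new orientation cannot pass through a reversed gate, because the input of such a gate consists of sources. It would therefore be descending for the old orientation, and so (G2) holds as well. The new grounding has constant configuration $*$, and \ref{unique} applies.
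\end{proof}

\begin{lemma}\label{rigid}
If $h$ and $h'$ are the configurations of two groundings of the same network, then $h$ and $h'$ differ on at most $\act(h)$ slots.
\end{lemma}
\begin{proof}
Let $\Delta$ be the set of gates on which the two groundings disagree. By \ref{sources}, the members of $\Delta$ with a given slot $s$ in their domain are exactly those on the path between the two sources in $\Gamma_s$. In particular, there are finitely many of them.

Choose a set of at most $\act(h)$ slots meeting every $h$-active set. Let $Z$ be its smallest superset that contains the domain of a gate from $\Delta$ whenever it meets that domain. By the preceding paragraph, $|Z|\leq\act(h)$.

We claim that $Z$ contains the domain of every $g\in\Delta$. We use induction on the height of $g$ in the first grounding, defined as in the proof of \ref{unique}. Let $a$ be the input of $g$ in that grounding. If $a$ consists of sources, its pattern is a restriction of $h$. The domain of $g$ is then $h$-active, and so meets $Z$. Otherwise some $t\in a$ is, in the first grounding, in the output of a gate $g'$ of smaller height. In the second grounding $t$ is in the output of $g$, and hence not in the output of $g'$. Thus $g'\in\Delta$, and the slot of $t$ belongs to $Z$ by the induction hypothesis. In either case $Z$ meets the domain of $g$, and so contains it.

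For $s\notin Z$, the two groundings consequently direct $\Gamma_s$ in the same way. They have the same source there, so $h(s)=h'(s)$.
\end{proof}

\section{Categoricity}\label{seccat}

Let $\psi$ and $Q$ be as in Theorem \ref{main}. We choose a rule for which configurations of small activity exist exactly when $\psi$ has a model in which $Q$ is small. A configuration on $X$ will carry one attempted description of a model for each $w\in X$, so that a small set of slots cannot interfere with all of them.

We may assume that the signature $\tau$ of $\psi$ is relational and has cardinality at most $\theta$. We may also assume that $\psi$ is built from atomic formulas by $\neg$, $\exists$, and disjunctions whose indices are ordinals below $\theta$. It then has at most $\theta$ subformulas, each with finitely many free variables. We include in $\tau$ a binary symbol $E$ that does not occur in $\psi$. Let $\Lambda$ be the disjoint union of $\tau$, the set of subformulas of $\psi$, the set of ordinals below $\theta$, and $\{*,\yes,\no,\mathsf q\}$.

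Let $w\in X$, let $\varphi$ be a subformula of $\psi$ whose free variables, in a fixed order, are $y_1,\dots,y_k$, and let $\alpha$ be an assignment of points of $X$ to variables. We put
$$
[\varphi,\alpha]_w=(\varphi;w,\alpha(y_1),\dots,\alpha(y_k)).
$$
The \emph{layer} $w$ consists of all these slots, together with the slots $(R;w,\bar x)$, where $R\in\tau$ and $\bar x$ is a tuple from $X$ of the arity of $R$. Distinct layers are disjoint, and the slots $(\mathsf q;x)$ belong to no layer.

A slot is \emph{affirmed} by a configuration or pattern if it receives a value other than $\no$. A configuration $h$ on $X$ determines, for each $w\in X$, a $\tau$-structure $\fa_w(h)$ with universe $X$, in which $R(\bar x)$ holds if and only if $(R;w,\bar x)$ is affirmed. We say that $h$ is \emph{correct at} $w$ if the following hold for all subformulas of $\psi$ of the indicated forms and all $\alpha$.
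\begin{enumerate}
\item[(C0)] $[\psi,\alpha]_w$ is affirmed.
\item[(C1)] $[y=z,\alpha]_w$ is affirmed if and only if $\alpha(y)=\alpha(z)$, and $[R(\bar y),\alpha]_w$ is affirmed if and only if $(R;w,\alpha(\bar y))$ is.
\item[(C2)] $[\neg\varphi,\alpha]_w$ is affirmed if and only if $[\varphi,\alpha]_w$ is not.
\item[(C3)] If some $[\varphi_j,\alpha]_w$ is affirmed, so is $[\bigvee_i\varphi_i,\alpha]_w$. If the latter is affirmed, its value is an index $j$ such that $[\varphi_j,\alpha]_w$ is affirmed.
\item[(C4)] If some $[\varphi,\alpha(y\mapsto x)]_w$ is affirmed, so is $[\exists y\,\varphi,\alpha]_w$. If the latter is affirmed, its value is a word $(\yes;x)$ such that $[\varphi,\alpha(y\mapsto x)]_w$ is affirmed.
\end{enumerate}
If $h$ is correct at $w$, then induction on $\varphi$ shows that $[\varphi,\alpha]_w$ is affirmed exactly when $\alpha$ satisfies $\varphi$ in $\fa_w(h)$. In particular, $\fa_w(h)$ is a model of $\psi$.

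Because witnesses are recorded in the values, any failure of (C0)--(C4) can be seen on one or two slots of the layer. For example, the second half of (C4) fails in one of two ways. Either $[\exists y\,\varphi,\alpha]_w$ has a value that is neither $\no$ nor of the form $(\yes;x)$, or it has the value $(\yes;x)$ while $[\varphi,\alpha(y\mapsto x)]_w$ has the value $\no$. Call the patterns on one or two slots that exhibit such failures \emph{errors}. Thus $h$ is correct at $w$ if and only if its restriction to the layer $w$ extends no error.

We declare a pattern to be active if at least one of the following holds:
\begin{enumerate}
\item[(a)] it takes the value $*$;
\item[(b)] it extends an error;
\item[(c)] for some $w$ and $x$, it affirms $(Q;w,x)$ and has $(\mathsf q;x)$ in its domain.
\end{enumerate}
These conditions depend only on the labels in a pattern and on the equalities among its points, which gives (R1). Conditions (R2) and (R3) are immediate. For the rest of this section, networks are taken with respect to this rule. The next result is a theorem of ZFC.

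\begin{propo}\label{count}
Let $\mu>\theta$. If $\psi$ has a model $\fa$ of cardinality $\mu$ with $|Q^\fa|<\mu$, there are $2^\mu$ free networks of cardinality $\mu$. Otherwise there is exactly one.
\end{propo}
\begin{proof}
Let $X=\mu$. By \ref{unique}, the free networks of cardinality $\mu$ are, up to isomorphism, the $F(X,h)$.

Suppose that some configuration $h$ on $X$ has $\act(h)<\mu$. Let $Z$ be a set of fewer than $\mu$ slots meeting every $h$-active set, and choose a layer $w$ disjoint from $Z$. By (b), $h$ is correct at $w$, so $\fa_w(h)$ is a model of $\psi$. If $Q(x)$ holds in this model, then $\{(Q;w,x),(\mathsf q;x)\}$ is $h$-active by (c), which forces $(\mathsf q;x)\in Z$. Hence $Q$ has fewer than $\mu$ elements in $\fa_w(h)$. It follows that, if $\psi$ has no such model, every configuration on $X$ has activity $\mu$. By \ref{erase}, $F(X,*)$ is then the only free network of cardinality $\mu$.

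Now let $\fa$ be a model of $\psi$ with universe $X$ and $|Q^\fa|<\mu$. For $S\subseteq\mu$, let $\fa_S$ be the result of reinterpreting $E$ as
$$
\{(\xi,\zeta)\,|\,\xi<\zeta<\mu\}\cup\{(\xi,\xi)\,|\,\xi\in S\}.
$$
The $\fa_S$ are models of $\psi$, and they are pairwise non-isomorphic because well-orders are rigid. Let $h_S$ be a configuration that describes $\fa_S$ in every layer: true disjunctions and existential statements receive witnesses as in (C3) and (C4), other true statements and relations receive $\yes$, and all remaining slots, including those outside the layers, receive $\no$. Then $h_S$ is correct at every $w$, it never takes the value $*$, and $\fa_w(h_S)=\fa_S$. Each $h_S$-active set must therefore contain $(\mathsf q;x)$ for some $x\in Q^\fa$. So $\act(h_S)<\mu$.

Consider an isomorphism $F(X,h_S)\to F(X,h_{S'})$, acting on points by the permutation $\pi$. It carries the canonical grounding of its domain to a grounding of its codomain, with configuration $h'=\pi h_S\pi^{-1}$. By \ref{rigid}, $h'$ and $h_{S'}$ differ on fewer than $\mu$ slots, so they agree on an entire layer $w$. But $\fa_w(h')$ is the image of $\fa_S$ under $\pi$, while $\fa_w(h_{S'})=\fa_{S'}$. Hence $S=S'$. This gives $2^\mu$ free networks, and there are no more than $2^\mu$ structures of cardinality $\mu$ in our signature.
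\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\ck=\cf^\top$, for the rule defined above. By \ref{aec}, \ref{compact} and \ref{top}, this is a $\kappa$-accessible category with directed colimits, and its objects of size $\mu\geq\kappa$ are the free networks of cardinality $\mu$. These are counted in \ref{count}.
\end{proof}

\begin{rem}
The category $\ck$ has amalgamation and joint embedding, simply because it has a terminal object. It also has an EM-functor in the sense of \cite{LR}, which the example in \cite{BR} 4.14 lacks.

To see this, let $X\subseteq Y$. Say that a token of $F(Y,*)$ \emph{lies over} $X$ if it is a source with slot in $W(X)$ or, recursively, if it is in the output of a gate whose two patterns are over $X$ and whose input tokens lie over $X$. The tokens lying over $X$ form a subtree of each $\Gamma_s$, $s\in W(X)$, containing its source. If one face of a gate lies over $X$ and both of its patterns are over $X$, then the other face lies over $X$ too. So these tokens form a complete subnetwork with set of points $X$, grounded with configuration $*$. By \ref{unique}, every injection $X\to Y$ thus extends to an embedding $F(X,*)\to F(Y,*)$ that preserves sources. The extension is unique, by (N1) and induction on height. Hence $F(-,*)$ is a faithful functor on sets and injections. It preserves directed colimits, since each token lies over a finite set, and it preserves all sizes $\mu\geq\kappa$. Composing with the forgetful functor from linear orders gives the EM-functor $\Lin\to\ck$.
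\end{rem}

\begin{rem}
All morphisms of $\ck$ between free networks are monomorphisms. The free networks satisfy every axiom for an AEC with L\"owenheim-Skolem number $\theta$, except that the union of a chain is only guaranteed to be free when the chain has an upper bound or has cofinality at least $\kappa$. In the cases listed in \ref{spectra}, this defect cannot be cured by discarding small objects. If the free networks above some cardinality were closed under directed unions, they would form an AEC that is categorical in arbitrarily large cardinals but not eventually, contrary to \cite{O}. So the passage to monomorphisms, which is harmless for concrete directed colimits (\cite{LR} 3.2) and is invoked in general in \cite{E1} and \cite{E2}, can destroy closure under directed colimits even in the presence of categoricity.
\end{rem}

\section{Reflection}\label{secrefl}

We finish by showing that the accessibility of $\cf^\top$ is not provable in ZFC, whatever the rule. Recall that a stationary subset $S$ of a regular cardinal $\mu$ \emph{reflects} if $S\cap\beta$ is stationary in $\beta$ for some $\beta<\mu$ of uncountable cofinality.

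\begin{propo}\label{reflect}
If $\cf^\top$ is accessible then, for all sufficiently large regular $\mu$, every stationary subset of $\mu$ consisting of ordinals of countable cofinality reflects.
\end{propo}
\begin{proof}
Take $\kappa$ as in \ref{top}(3), and suppose that $\mu\geq\kappa$ is regular and $S\subseteq\mu$ is a counterexample. For $\delta\in S$, choose a strictly increasing sequence $\eta_\delta(n)$, $n<\omega$, of successor ordinals with supremum $\delta$. Say that $k:S'\to\omega$ \emph{separates} $S'\subseteq S$ if the tails $\{\eta_\delta(n)\,|\,n\geq k(\delta)\}$, $\delta\in S'$, are pairwise disjoint. By Fodor's lemma, $S$ cannot be separated. It is standard that every bounded subset of $S$ can be (see \cite{EM}). Indeed, one shows by induction on $\beta$ that each $S\cap(\gamma,\beta]$ can be separated with all tails above $\gamma$. At a limit $\beta$, one cuts the interval along a club disjoint from $S$ and, if $\beta\in S$, shortens the earlier tails so that they avoid $\eta_\beta$.

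We define a network $P$ with set of points $\mu$. Fix a label $\ell\neq *$. For $\delta\in S$, the slot $(\ell;\delta)$ carries tokens $c_{\delta,n}$, $n<\omega$, of value $*$. For a successor ordinal $\xi$, the slot $(\ell;\xi)$ carries a token $z_\xi$ of value $*$, and a token $y_{\delta,n}$ of value $\ell$ for each pair $(\delta,n)$ with $\eta_\delta(n)=\xi$. Every other slot carries one token, of value $*$. The gates are
$$
g_{\delta,n}=\bigl\{\{c_{\delta,n},y_{\delta,n}\},\ \{c_{\delta,n+1},z_{\eta_\delta(n)}\}\bigr\}.
$$
Their patterns are active by (R3). No face belongs to two gates, and each $\Gamma_s$ is a ray, a star or a single vertex. So $P$ is a network. We say that $g_{\delta,n}$ is directed \emph{forward} if the second face is its output.

In any grounding of $P$, for each $\delta$ all but finitely many $g_{\delta,n}$ are directed forward, by \ref{sources}. By (G1), applied to the tokens $z_\xi$, this would separate $S$. Thus $P$ has no grounding, and $\widehat P$ is not free.

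Let $N$ be a complete subnetwork of $\widehat P$ of cardinality less than $\kappa$. The set $S'$ of those $\delta$ for which some $g_{\delta,n}$ lies in $N$ is bounded, so it is separated by some $k$. For $\delta\in S'$, direct $g_{\delta,n}$ forward if $n\geq k(\delta)$, and backward otherwise. Direct each gate added in the completion toward the face added with it. Condition (G1) holds by the choice of $k$. A descending sequence reaches $P$ after finitely many steps. It can then pass through finitely many backward gates, all with the same $\delta$, and after that only through forward gates with a single $\delta'$ and decreasing $n$. So (G2) holds too. All gates of $N$ have been directed, and hence $N$ is free.

By \ref{aec}, $\widehat P$ is the $\kappa$-directed union of such subnetworks. This contradicts the choice of $\kappa$.
\end{proof}

\begin{rem}
The conclusion of \ref{reflect} fails if $V=L$, by \cite{Je}. It thus remains possible that the Categoricity Conjecture for accessible categories with directed colimits holds in the constructible universe. By \ref{spectra}, it can hold only in a universe without $\omega_1$-strongly compact cardinals.
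\end{rem}

\end{document}
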